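\documentclass[letterpaper,11pt]{article}
\usepackage[T1]{fontenc}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,booktabs,enumitem}
\usepackage[ruled,vlined,linesnumbered]{algorithm2e}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\opt}{\mathrm{opt}}
\newcommand{\cost}{\mathrm{cost}}
\newcommand{\sd}{\mathbin{\triangle}}

\title{Instance-Optimality Beyond Shortest Paths:\\ A Dichotomy for Minimum-Weight Factors}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study which optimization problems on graphs with positive real edge weights have instance-optimal algorithms in the adjacency-list query model. Such an algorithm makes, on every input, at most a constant times as many queries as any correct algorithm, including one designed for that input. Haeupler, Hlad\'ik, Rozho\v{n}, Tarjan, and T\v{e}tek proved that the $s$--$t$ shortest-path problem has one on multigraphs. Bertram, Jensen, Thorup, Wang, and Yan determined when this remains true on simple graphs.

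We show that shortest paths belong to a large family of problems with this property, and we find the boundary of the family. In the \emph{minimum-weight factor} problem, each of $k$ terminals has a set of permitted degrees, and we seek the lightest subgraph that obeys these sets and has even degree elsewhere. (In directed graphs we use net out-degrees, which must be zero elsewhere.) Special cases include minimum-weight $T$-joins, that is, perfect matchings of terminals under shortest-path distances, as well as unit-capacity minimum-cost flows.

For every fixed finite family of degree sets, we prove a dichotomy on directed and undirected multigraphs. If no set skips two consecutive integers, then one deterministic algorithm is instance-optimal, with a constant independent of $k$. Otherwise no algorithm is instance-optimal, and the best possible ratio is $\Theta(h+1)$, where $h$ is the number of terminals whose sets have such a gap. The same condition separates the polynomial from the NP-hard cases of the general factor problem, but here the separation is unconditional.

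Finally, the dichotomy also holds on simple undirected graphs in the order-oblivious model when the terminals have bounded degree. For $T$-joins no degree bound is needed.
\end{abstract}

\tableofcontents

\section{Introduction}

In an undirected graph with positive weights, a shortest $s$--$t$ path is a lightest edge set in which $s$ and $t$ have odd degree and all other vertices have even degree. Changing the requirement at the distinguished vertices gives other classical problems. If all vertices of a set $T$ must have odd degree, we get the minimum-weight $T$-join. It is equivalent to a minimum-weight perfect matching of $T$ under shortest-path distances, and it underlies the Chinese postman problem~\cite{EJ73} and the matching decoder for surface codes~\cite{DKLP02}. Prescribing net out-degrees in a directed graph gives shortest edge-disjoint paths and unit-capacity minimum-cost flows.

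In the worst case, all of these problems require reading the whole graph. On many inputs, however, the answer can be certified from a small region around the distinguished vertices. We ask whether an algorithm can always find such a region without reading much more.

\paragraph{Instance-optimality for shortest paths.}
An algorithm is \emph{instance-optimal}~\cite{FLN03,ABC17} if on each input its cost is within a constant factor of the cost of every correct algorithm. The competitor may be built for the input at hand and may know the answer. Its only obligation is to be correct on all other inputs as well, so in effect it pays just for verification. An instance-optimal algorithm therefore cannot be beaten by more than a constant factor using untrusted advice, however accurate.

Haeupler, Hlad\'ik, Rozho\v{n}, Tarjan, and T\v{e}tek~\cite{HHRTT25} proved that a version of bidirectional Dijkstra is instance-optimal in query complexity on positively weighted multigraphs; see also~\cite{Poz26}. Bertram, Jensen, Thorup, Wang, and Yan~\cite{BJTWY26} then studied simple graphs. They proved that instance-optimality survives on undirected graphs whose lists are randomly ordered, and that it fails when the order is part of the input. They also point out how few problems are known to have instance-optimal algorithms at all. This raises the question of what it is about shortest paths that makes one possible.

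\paragraph{Two terminals versus many.}
The existing proofs depend on there being two searches. If a competitor skips one edge of the forward search and one edge of the backward search, the two edges can be rewired into a shortcut that it does not notice. So it must do at least as much as one of the two searches.

With $k$ terminals, the same reasoning only shows that the competitor follows one out of about $k$ searches, and we lose a factor of $k$. There is also a new difficulty. How far we must search from one terminal depends on how all the others end up being served, and that depends on parts of the graph that we have not seen.

\paragraph{Our contribution.}
We determine when the loss of $k$ is real. We work with the \emph{factor} problem, in which each terminal $v$ comes with a set $B_v$ of permitted degrees. A set has a \emph{long gap} if two of its consecutive elements differ by at least $3$. For example, $\{0,1,3\}$ and $\{0,2,3\}$ have no long gap, whereas $\{0,3\}$ has one.

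If no terminal has a long gap, we give a deterministic instance-optimal algorithm, for directed and for undirected multigraphs. Its constant does not depend on the number of terminals. If even one type of set with a long gap is available, then every algorithm has ratio $\Omega(k)$. This lower bound holds on simple graphs of bounded degree and against randomized algorithms. Table~\ref{tab:results} lists the bounds.

Long gaps also govern the computational complexity of general factors. Deciding whether a factor exists is NP-hard when they are allowed~\cite{Lov72}, and is polynomial when they are not~\cite{Cor88}. Our result shows that the same line separates the problems for which advice is useless from those for which it is very useful.

\begin{table}[t]
\centering\small
\renewcommand{\arraystretch}{1.3}
\begin{tabular}{@{}llll@{}}
\toprule
\textbf{Graphs} & \textbf{Degree sets} & \textbf{Ratio of Algorithm~\ref{alg}} & \textbf{Every good algorithm}\\
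\midrule
Multigraphs, directed & no long gap & $O(1)$ [Thm~\ref{thm:upper}] & $\Omega(1)$\\
or undirected & $h\ge1$ with a long gap & $O(h)$ [Thm~\ref{thm:upper}] & $\Omega(h)$ [Thm~\ref{thm:lower}]\\
\midrule
Simple, undirected, & $T$-joins & $O(1)$ [Thm~\ref{thm:simple}] & $\Omega(1)$\\
order-oblivious & no long gap$^*$ & $O(1)$ [Thm~\ref{thm:simple}] & $\Omega(1)$\\
 & $h\ge1$ with a long gap$^*$ & $O(h^2)$ [Thm~\ref{thm:simple}] & $\Omega(h)$ [Thm~\ref{thm:lower}]\\
\bottomrule
\end{tabular}
\caption{Instance-optimality ratios for minimum-weight factors. The constants depend only on the fixed family of degree sets. Rows marked $^*$ assume that the terminals have bounded degree.}
\label{tab:results}
\end{table}

The algorithm is simple. It pretends that all unread list entries can be connected to each other for free, solves the resulting relaxation, and reads the entries that the solution uses. The main work is to prove that, in the absence of long gaps, a \emph{constant fraction} of these entries must be read by any competitor. We do not know which entries they are, since that depends on the unseen optimum.

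\paragraph{Relation to witness sets and to general factors.}
Repeatedly querying a small set that every certificate must intersect is the \emph{witness set} method from optimization under explorable uncertainty~\cite{BHKR05}. The must-expand pairs of bidirectional heuristic search~\cite{ECSZH17} are witness sets of size two. The edge swap that turns two skipped edges into a shortcut is from~\cite{HHRTT25}. Its adaptation to simple graphs, and the inequality in Lemma~\ref{lem:oblivious}, are from~\cite{BJTWY26}.

Decomposing the difference of two factors into small exchanges is central to the algorithms for weighted general factors of Dudycz and Paluch~\cite{DP17}, Kobayashi~\cite{Kob23}, and Shao and \v{Z}ivn\'y~\cite{SZ23}. Their structural results produce one improving exchange. We need a counting statement instead (Lemma~\ref{lem:count}), and we prove it directly.

\subsection{Model}

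\paragraph{Factors.}
The input is a directed or undirected graph $G=(V,E)$ with weights $w:E\to\mathbb R_{>0}$. Multigraphs may have loops and parallel edges. Every edge has two \emph{ends}, each occupying one position in an adjacency list. In an undirected graph every end has \emph{sign} $+1$. In a directed graph a tail has sign $+1$ and a head has sign $-1$. A set of ends is \emph{balanced} if its size is even (undirected case) or its signs sum to zero (directed case).

For a set $X$ of ends, $\partial_X(v)$ is the sum of the signs of its members at $v$. For an edge set $F$, we define $\partial_F$ from the ends of its edges. Thus $\partial_F(v)$ is the degree or the net out-degree of $v$ in $F$.

There are $k\ge1$ \emph{terminals}, and each terminal $v$ has a set $B_v$ of integers, which are nonnegative in the undirected case. For a non-terminal, $B_v=\{0,2,4,\dots\}$ in the undirected case and $B_v=\{0\}$ in the directed case. A \emph{factor} is a set $F\subseteq E$ with $\partial_F(v)\in B_v$ for all $v$. The task is to output the minimum weight $\opt(G)$ of a factor.

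A \emph{progression} is a nonempty, possibly infinite, set of integers whose consecutive elements all differ by $1$ or all differ by $2$. We fix a finite family $\Gamma$ of nonempty finite sets, and let $d\ge2$ be an upper bound on $\max B-\min B$ for $B\in\Gamma$. An instance is \emph{valid} if it has a factor and the set of each terminal is a progression or a member of $\Gamma$. Progressions are thus always allowed, and they may be arbitrarily large. We write $h$ for the number of terminals whose set has a long gap.

\paragraph{Queries.}
We use the query model of~\cite{HHRTT25,BJTWY26}. An algorithm is given $|V|$, the terminals, and their sets, and it is charged $k$ for reading them. At unit cost it can ask for the length of any adjacency list, or for any entry of such a list. Directed graphs have separate in-lists and out-lists. An entry consists of the other endpoint, the weight, and, in a multigraph, a name for the edge. The query \emph{visits} that edge. Other computation is free.

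\paragraph{Good algorithms and the instance-optimality ratio.}
Following~\cite{BJTWY26}, we call a randomized algorithm \emph{good} if it is correct with probability at least $9/10$ on each valid instance. Let $\cost_A(G)$ be the expected cost of $A$ on $G$, and let $\tau(G)$ be the infimum of $\cost_A(G)$ over all good $A$. The \emph{ratio} of $A$ on a class of instances is the supremum of $\cost_A(G)/\tau(G)$ over the class. In results about simple graphs, only simple graphs are valid, so a competitor may rely on simplicity.

In the \emph{order-dependent} model, the vertex numbering and the order of the lists are part of the instance. In the \emph{order-oblivious} model, costs are averaged over a uniformly random numbering and uniformly random list orders.

\subsection{Additional Results}

\paragraph{Few long gaps.}
The ratio depends only on the terminals that have long gaps: on multigraphs it is $\Theta(h+1)$, whatever the value of $k$. In particular, every factor problem with a constant number of terminals has an instance-optimal algorithm.

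\paragraph{Simple graphs.}
Call a terminal of an undirected graph \emph{rigid} unless its set consists of all even or of all odd nonnegative integers. On simple undirected graphs in the order-oblivious model, we obtain the same dichotomy up to an additive cost equal to the total degree of the rigid terminals. A $T$-join instance has none. So $T$-joins are instance-optimally solvable for every $|T|$, which extends the main positive result of~\cite{BJTWY26} from $|T|=2$ (for connected $s$ and $t$). Some restriction of the model is needed here, since their lower bounds apply already to two terminals.

\paragraph{What is not claimed.}
All bounds concern queries. We make no claim about the time needed to solve the relaxations. Our constants depend on $\Gamma$ through $d$, and we do not know whether this is necessary when there are no long gaps.

\subsection{Paper Organization}

Section~\ref{sec:alg} describes the algorithm, and Section~\ref{sec:framework} sets up the comparison with a competitor. Section~\ref{sec:upper} proves the upper bound for multigraphs, and Section~\ref{sec:lower} proves the matching lower bound. Section~\ref{sec:simple} treats simple graphs.

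\section{Searching From All Terminals}\label{sec:alg}

\subsection{The Algorithm}

The algorithm maintains a set $K$ of \emph{known} edges. A vertex is \emph{reached} if it is a terminal or an endpoint of a known edge. A \emph{stub} is an end of an unknown edge that lies at a reached vertex.

A \emph{relaxed solution} is a pair $(F,S)$ such that
\begin{itemize}[nosep]
\item $F\subseteq E$, and $S$ is a balanced set of stubs, none of which is an end of an edge of $F$;
\item $\partial_F(v)+\partial_S(v)\in B_v$ for every vertex $v$.
\end{itemize}
Its weight is $w(F)$, so stubs are free. It is \emph{visible} if $F\subseteq K$. The factors are exactly the relaxed solutions with $S=\emptyset$.

\begin{algorithm}[h]
\DontPrintSemicolon
\caption{Minimum-weight factor}\label{alg}
$K\gets\emptyset$\;
\While{\textup{true}}{
  $(F,S)\gets$ a visible relaxed solution of minimum weight, with $|S|$ minimum among these\;
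  \lIf{$S=\emptyset$}{\Return $w(F)$}
  read the edges of all stubs in $S$ and add them to $K$\;
}
\end{algorithm}

The algorithm queries the list lengths of each reached vertex, so it knows how many stubs each list contains. Stubs in the same list are interchangeable in a visible solution. We always take $S$ to consist of the first stubs of each list, so that every list is scanned once, from the top.

For an $s$--$t$ path, the chosen solution is either a known $s$--$t$ path, or a path from $s$ to a stub together with a path from another stub to $t$. The algorithm is then a bidirectional search.

\subsection{Correctness and Basic Properties}

We call an iteration of the loop a \emph{round}. The first lemma says that the chosen solution is optimal even among relaxed solutions that use unknown edges.

\begin{lemma}\label{lem:opt}
In every round a visible relaxed solution exists. Let $(F,S)$ be the one chosen, and let $(F',S')$ be any relaxed solution. Then $w(F')\ge w(F)$, and the inequality is strict if $|S'|<|S|$.
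\end{lemma}

\begin{proof}
Let $S''$ consist of those ends of edges in $F'\setminus K$ that lie at reached vertices. An unreached vertex is a non-terminal with no known edge and no stub, so the ends of $F'\setminus K$ at that vertex form a balanced set. The set of all ends of $F'\setminus K$ is balanced too. Hence $S''$ is balanced, and $(F'\cap K,S'\cup S'')$ is a visible relaxed solution. Applying this to a factor proves existence.

If $F'\not\subseteq K$, then $w(F')>w(F'\cap K)\ge w(F)$, because weights are positive. If $F'\subseteq K$, both claims follow from the choice of $(F,S)$.
\end{proof}

\begin{lemma}\label{lem:basic}
Algorithm~\ref{alg} returns $\opt(G)$, and $w(F)<\opt(G)$ in every round with $S\ne\emptyset$. Its cost is $O(k+|K|)$, where $K$ is the final set of known edges.
\end{lemma}

\begin{proof}
Each round but the last enlarges $K$, so the algorithm stops. The first sentence follows by applying Lemma~\ref{lem:opt} to a minimum factor. At most $k+2|K|$ vertices are reached, and each needs at most two length queries. Every list entry is read at most once and belongs to an edge of $K$.
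\end{proof}

\section{Setting Up the Analysis Framework}\label{sec:framework}

Fix a valid instance $G$ and a good algorithm $A$. Let $p(e)$ be the probability that $A$ visits the edge $e$ when run on $G$. For a stub $s$, let $p(s)$ be the value of $p$ on its edge, and for a set $S$ of stubs put $p(S)=\sum_{s\in S}p(s)$. An end is a chosen stub in at most one round, and a query visits at most one edge. Therefore
\begin{equation}\label{eq:budget}
\sum_{\text{rounds}}p(S)\;\le\;2\sum_{e\in E}p(e)\;\le\;2\,\cost_A(G).
\end{equation}
Our goal is to show that $p(S)$ is proportional to $|S|$ in each round.

\begin{lemma}\label{lem:indist}
Let $G'$ be a valid instance obtained from $G$ by replacing a set $X$ of edges with other edges that occupy the same list positions. If $\opt(G')\ne\opt(G)$, then $A$ visits an edge of $X$ on $G$ with probability at least $4/5$.
\end{lemma}

\begin{proof}
Run $A$ on both instances with the same random bits. In the order-oblivious model, also use the same random numbering and the same random permutations of the list positions. Unless $A$ visits $X$, the two runs are identical, and then one of them errs. The probability that some run errs is at most $1/5$.
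\end{proof}

\begin{lemma}\label{lem:factor-edge}
If $e$ belongs to a minimum factor, then $p(e)\ge4/5$.
\end{lemma}

\begin{proof}
Halving $w(e)$ lowers the optimum. Apply Lemma~\ref{lem:indist}.
\end{proof}

\begin{lemma}\label{lem:rewire}
On multigraphs, every relaxed solution $(F',S')$ with $w(F')<\opt(G)$ has $p(S')\ge4/5$.
\end{lemma}

\begin{proof}
Let $X$ be the set of edges that have an end in $S'$. It is disjoint from $F'$. Since $S'$ is balanced, the remaining ends of $X$ are balanced as well. Pair up the ends in $S'$, and separately pair up the remaining ends. In the directed case, pair tails with heads. Form $G'$ by replacing $X$ with one edge of weight $\varepsilon$ for each pair.

Then $F'$ together with the edges made from $S'$ is a factor of $G'$. For small $\varepsilon$ it weighs less than $\opt(G)$. Apply Lemma~\ref{lem:indist}.
\end{proof}

Call a stub \emph{bad} if $p(s)<1/160$, and \emph{good} otherwise. The next section rests on Lemma~\ref{lem:factor-edge} and the following consequence of Lemma~\ref{lem:rewire}.
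\begin{equation}\label{eq:W}
\text{A relaxed solution with at most four stubs, all bad, has weight at least $\opt(G)$.}\tag{$*$}
\end{equation}
The threshold $1/160$ is chosen so that \eqref{eq:W} will also hold on simple graphs.

\section{Instance-Optimality Without Long Gaps}\label{sec:upper}

\begin{theorem}\label{thm:upper}
On every valid directed or undirected multigraph $G$, in either order model, Algorithm~\ref{alg} has cost $O(d(h+1))\cdot\tau(G)$. In particular, it is instance-optimal if no set in $\Gamma$ has a long gap.
\end{theorem}

The theorem will follow from a statement about a single round.

\begin{lemma}\label{lem:count}
In every round, at least $|S|/4-7d(h+1)$ of the chosen stubs are good.
\end{lemma}

For the proof, fix the round's solution $(F,S)$ and a minimum factor $F^*$. We compare them piece by piece. Moving a piece with few stubs, all bad, into $F^*$ cannot lower the weight, by \eqref{eq:W}. Moving a piece with stubs out of $(F,S)$ must raise the weight, by Lemma~\ref{lem:opt}. A piece that could be moved in both directions would give a contradiction.

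With degree sets such as $\{0,2,3\}$, the pieces that can be moved in the two directions are different. We will instead find one set that can be \emph{partitioned} into movable pieces in each of the two ways.

\subsection{The Difference Graph}

The \emph{items} are the edges of $F\sd F^*$ and the stubs of $S$. An edge item has one \emph{incidence} for each of its ends, and a stub item has one incidence, at its own vertex. The \emph{value} of an incidence is the sign of the end if the item is in $F$ or $S$, and the opposite sign if the item is in $F^*$. The values at a vertex $v$ sum to
\[
\delta(v)=\partial_F(v)+\partial_S(v)-\partial_{F^*}(v).
\]
Both $\partial_{F^*}(v)$ and $\partial_{F^*}(v)+\delta(v)$ lie in $B_v$. Let $\sigma(v)$ be the sign of $\delta(v)$.

We divide the incidences at $v$ into groups. First, if a stub of $S$ is an end of an edge of $F^*$, we pair it with that edge's incidence at the same end. These two have opposite values. We then keep pairing incidences of opposite values for as long as possible. This leaves $|\delta(v)|$ \emph{excess} incidences, all of value $\sigma(v)$. We group them by the first rule that applies.
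\begin{enumerate}[nosep]
\item If $B_v$ is a singleton or a progression of step $2$, then $\delta(v)$ is even, and we form pairs. This covers all non-terminals.
\item If $B_v$ is a progression of step $1$, each forms a group by itself.
\item If $B_v$ has no long gap, they form a single group, called the \emph{hub} of $v$.
\item If $B_v$ has a long gap, each forms a group by itself, called \emph{blocked}.
\end{enumerate}
In the last two cases $B_v\in\Gamma$, so $|\delta(v)|\le d$.

The \emph{difference graph} $H$ has a node for each nonempty group and an extra leaf for each stub of $S$. That leaf is \emph{open} if the stub is bad and \emph{blocked} if it is good. The edges of $H$ are the items. An edge item joins the groups of its two incidences, and a stub item joins the group of its incidence to its leaf. The maximum degree of $H$ is at most $d$. If $S$ contains $N_g$ good stubs, then $H$ has at most $N_g+hd$ blocked nodes, all of which are leaves.

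A set $Y$ of items is \emph{regular} if it touches no blocked node and contains both or neither of the incidences in each pair formed above. Let $j_Y(v)$ be the number of excess incidences at $v$ that belong to items of $Y$. A regular set is
\begin{itemize}[nosep]
\item \emph{addable} if $\partial_{F^*}(v)+\sigma(v)j_Y(v)\in B_v$ for each vertex $v$ with a hub;
\item \emph{removable} if $\partial_{F^*}(v)+\delta(v)-\sigma(v)j_Y(v)\in B_v$ for each vertex $v$ with a hub.
\end{itemize}
Each of these conditions concerns a single node of $H$. Hence a union of node-disjoint addable sets is addable, and likewise for removable sets.

Write $Y_E$ for the edges of $Y$ and $Y_S$ for its stubs. The \emph{gain} of $Y$ is
\[
g(Y)=w(Y_E\cap F^*)-w(Y_E\cap F).
\]
It is additive over disjoint sets.

\begin{lemma}\label{lem:gain}
Let $Y$ be a set of items such that $Y_S$ is balanced.
\begin{enumerate}[label=\textup{(\alph*)},nosep]
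\item If $Y$ is addable and $|Y_S|\le4$, then $g(Y)\le0$.
\item If $Y$ is removable, then $g(Y)\ge0$, with strict inequality if $Y_S\ne\emptyset$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Consider $(F^*\sd Y_E,\,Y_S)$. Its degree at $v$, counting stubs, is $\partial_{F^*}(v)+\sigma(v)j_Y(v)$. Under rules 1 and 2, this lies between two elements of a progression and has the required parity, so it lies in $B_v$. Under rule 3 it lies in $B_v$ because $Y$ is addable. Under rule 4 we have $j_Y(v)=0$.

All stubs in $Y_S$ are bad, so their edges are not in $F^*$, by Lemma~\ref{lem:factor-edge}. Their edges are unknown, so they are not in $F$ either. We thus have a relaxed solution of weight $\opt(G)-g(Y)$, and \eqref{eq:W} gives $g(Y)\le0$.

(b) Consider $(F\sd Y_E,\,S\setminus Y_S)$. The degree conditions hold by the same argument, and $S\setminus Y_S$ is balanced. Suppose a stub of $S$ is an end of an edge in $F\sd Y_E$. That edge is unknown, so it belongs to $Y_E\cap F^*$. The stub was paired with it, so the stub is in $Y_S$. We thus have a relaxed solution of weight $w(F)+g(Y)$, and Lemma~\ref{lem:opt} applies.
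\end{proof}

\subsection{Cutting a Path in Two Ways}

The next lemma is the only place where the absence of long gaps is used.

\begin{lemma}\label{lem:cut}
Let $P$ be a simple path in $H$ between two open leaves. Then $P$ can be cut into consecutive addable segments. It can also be cut into consecutive removable segments.
\end{lemma}

\begin{proof}
Each interior node of $P$ is a pair or a hub. Consider an interior hub, belonging to a vertex $v$. Then $|\delta(v)|\ge2$, so $B_v$ has an element beyond $\partial_{F^*}(v)$ in the direction $\sigma(v)$. As there is no long gap, one of $\partial_{F^*}(v)+\sigma(v)$ and $\partial_{F^*}(v)+2\sigma(v)$ lies in $B_v$.

Cut $P$ at exactly those hubs where the second number is not in $B_v$. A segment then has two incidences at each hub where it was not cut, and one at each hub where it was, so it is addable. For removable segments, argue in the same way, starting from $\partial_{F^*}(v)+\delta(v)$ and moving in the direction $-\sigma(v)$.
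\end{proof}

The end segments of a cut path contain one stub each, so Lemma~\ref{lem:gain} does not apply to them. We repair this by combining several paths.

Give each stub of $S$ a \emph{label} $+$ or $-$. In the directed case the label is its sign. In the undirected case, label an arbitrary half of the stubs $+$ and the others $-$. In both cases each label occurs $|S|/2$ times, and a set with equally many stubs of each label is balanced.

A component of $H$ is \emph{lone} if it has exactly one open leaf and no blocked node. An \emph{atom} is either a simple path between two open leaves, or the union of two lone components. An atom of the second kind contains all incidences of each node it touches, so it is both addable and removable.

Every atom contains exactly two stubs. Their labels form its \emph{signature}, which is $++$, $+-$, or $--$. For a path we fix the two partitions given by Lemma~\ref{lem:cut}. For an atom of the second kind, both partitions are trivial. The \emph{type} of an atom records its signature, whether its addable partition is trivial, and whether its removable partition is trivial. There are four types for each signature.

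\begin{lemma}\label{lem:atoms}
In any family of pairwise node-disjoint atoms, at most eight atoms contain a stub labeled $+$, or at most eight contain a stub labeled $-$.
\end{lemma}

\begin{proof}
Call the union of two atoms $P,P'$ of the family a \emph{twin} if they have the same type. We claim that a twin can be partitioned into addable sets so that two of the sets have the same signature as $P$ and the others contain no stubs.

If the addable partitions are trivial, take $P$ and $P'$ themselves. Otherwise both atoms are paths, and we orient them so that their first stubs have the same label. Combine the first segment of $P$ with the last segment of $P'$, and the first segment of $P'$ with the last segment of $P$. Keep the other segments as they are. This proves the claim. The same construction partitions the twin into removable sets.

Suppose there is a twin $Z$ of signature $+-$. All sets in both partitions then have balanced stubs. Summing Lemma~\ref{lem:gain}(a) over the first partition gives $g(Z)\le0$. Summing Lemma~\ref{lem:gain}(b) over the second gives $g(Z)>0$. This is a contradiction.

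Next suppose there are both a twin of signature $++$ and a twin of signature $--$, and let $Z$ be their union. In each of the two partitions, combine each of the two $++$ sets with a different $--$ set. The combined sets are still addable or removable, respectively, and each has four stubs, two of each label. We again obtain both $g(Z)\le0$ and $g(Z)>0$.

Five atoms with the same signature include a twin. So there are at most four atoms of signature $+-$, and at most four of signature $++$ or at most four of signature $--$.
\end{proof}

\subsection{Counting the Good Stubs}

\begin{proof}[Proof of Lemma~\ref{lem:count}]
We build a family of node-disjoint atoms that accounts for nearly all bad stubs.

Consider a component of $H$ with at least two open leaves. Root a spanning tree of it at an open leaf. Repeatedly detach the subtree of a deepest node whose current subtree has at least two open leaves. Such a subtree has at most $d$ open leaves, since the subtree of each child has at most one. If anything remains at the end, it contains only one open leaf, and we merge it with the subtree detached last.

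This splits the component into connected parts, each with between $2$ and $d+1$ open leaves. In each part choose a simple path between two open leaves, using different labels if the part has both. These paths are atoms. In addition, pair up lone components with equal labels to form atoms, leaving at most one lone component of each label.

By Lemma~\ref{lem:atoms} and symmetry, we may assume that at most eight of these atoms contain a stub labeled $+$. Every bad stub labeled $+$ falls into one of three classes.
\begin{itemize}[nosep]
\item It lies in a part or a pair of lone components whose atom contains a stub labeled $+$. There are at most $8(d+1)$ such stubs.
\item It lies in the unpaired lone component. There is at most one such stub.
\item Its leaf is the only open leaf in a component that has a blocked node. There are at most $N_g+hd$ such stubs.
\end{itemize}
At most $N_g$ of the stubs labeled $+$ are good. Hence
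\[
|S|/2\;\le\;2N_g+8(d+1)+1+hd.
\]
Since $d\ge2$, this gives $N_g\ge|S|/4-7d(h+1)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:upper}]
Put $L=56d(h+1)\ge112$, and consider a round with $S\neq\emptyset$. If $|S|\ge L$, then at least $|S|/8$ stubs are good by Lemma~\ref{lem:count}, so $p(S)\ge|S|/1280$. If $|S|<L$, then $p(S)\ge4/5$ by Lemmas~\ref{lem:basic} and~\ref{lem:rewire}. In both cases $p(S)\ge|S|/(12L)$. By \eqref{eq:budget},
\[
|K|\;\le\;\sum_{\text{rounds}}|S|\;\le\;24L\cdot\cost_A(G).
\]
We also have $k\le\cost_A(G)$. As $A$ was an arbitrary good algorithm, the theorem follows from Lemma~\ref{lem:basic}.
\end{proof}

\section{Instance-Non-Optimality With Long Gaps}\label{sec:lower}

A long gap lets us force many distant edges to be used all together or not at all. A competitor can then rule out this option by exhibiting one heavy edge, while other algorithms have to search for that edge.

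\begin{theorem}\label{thm:lower}
Suppose that some $B\in\Gamma$ has a long gap. Then every good algorithm has ratio $\Omega(h)$ on the instances in which at most $h$ terminals have a long gap. This holds for directed and undirected graphs, in both order models, and already on simple graphs of bounded degree with $k=O(h)$ terminals. The constants depend only on $B$.
\end{theorem}

\begin{proof}
We may assume that $h\ge2$ is even. Let $a$ and $a+c$ be consecutive elements of $B$ with $c\ge3$.

\paragraph{The construction.}
Take terminals $x_1,\dots,x_h$ with set $B$. Attach to each of them $|a|$ pendant terminals whose sets force their edges into every factor. In the directed case, orient these edges so that they contribute $a$ to $\partial(x_i)$.

A \emph{wire} between $x_i$ and $x_j$ is a path of even length through new vertices. Its middle vertex is a terminal, and its other interior vertices are non-terminals. In the undirected case the middle vertex has set $\{0,2\}$. In the directed case it has set $\{-2,0\}$, and all edges of the wire point toward it. A factor contains either all edges of a wire or none.

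Join $x_1,\dots,x_h$ in a cycle by $h$ \emph{short} wires of length $2$. For each odd $i$, also join $x_i$ to $x_{i+1}$ by $c-2$ \emph{long} wires of length $2h$.

Finally, replace one short wire between $x_1$ and $x_2$ by a path $x_1,y,z,y',x_2$ through three new terminals. Give $z$ the set $\{0,2\}$. In the undirected case, give $y$ and $y'$ the set $\{1\}$. In the directed case, give them the set $\{-1\}$ and orient the four edges toward them. A factor contains either just the two outer edges of this path, in which case we regard it as a used wire, or just the two inner edges.

The graph is simple and has bounded degree. Each $x_i$ meets $c$ wires, and $B$ has no element strictly between $a$ and $a+c$. So a factor uses all wires at $x_i$ or none. The short wires connect all the $x_i$, and hence there are exactly two factors: $F_{\mathrm{on}}$, which uses all wires, and $F_{\mathrm{off}}$, which uses none.

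Let $m$ be the number of edges. In the instance $G_0$, the edges $zy$ and $zy'$ have weight $m$, and all other edges have weight $1$. Then
\[
w(F_{\mathrm{on}})<m\qquad\text{and}\qquad 2m\le w(F_{\mathrm{off}})<3m.
\]
For each edge $e$ of a long wire, let $G_e$ be $G_0$ with $w(e)$ raised to $3m$. Then $\opt(G_e)=w(F_{\mathrm{off}})\neq\opt(G_0)$.

\paragraph{The competitor.}
Suppose $e$ lies in a half of a long wire that starts at $x_i$. An algorithm designed for $G_e$ reads the lists of all terminals. It then follows each long wire at $x_i$ for $h$ steps, reading the lists of the vertices it passes. If it sees anything inconsistent with $G_e$, it reads the whole graph and solves the instance exactly. Otherwise it outputs $w(F_{\mathrm{off}})$.

This output is correct on every instance consistent with what was read. Indeed, $F_{\mathrm{off}}$ is a factor of any such instance. Moreover, every factor either contains $F_{\mathrm{off}}$ or uses the first edge of every wire at $x_i$. In the latter case it contains the edge of weight $3m$. The algorithm does not depend on the order of the lists, so $\tau(G_e)=O(h)$ in both models.

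\paragraph{Every good algorithm.}
Let $A$ be good, and let $M=(c-2)h^2$ be the number of edges on long wires. By Lemma~\ref{lem:indist}, on $G_0$ it visits each of these edges with probability at least $4/5$. So the number $R$ of them that it visits has $\mathbb E[R]\ge4M/5$.

Let $t_e$ be the index of the query that first visits $e$ on $G_0$, with $t_e=0$ if there is none. The nonzero values $t_e$ are distinct, so
\[
\sum_e\mathbb E[t_e]\;\ge\;\mathbb E[R^2]/2\;\ge\;8M^2/25.
\]
Thus $\mathbb E[t_e]\ge8M/25$ for some $e$. The runs on $G_0$ and $G_e$ agree until $e$ is visited. Hence $\cost_A(G_e)=\Omega(h^2)$, and the ratio is $\Omega(h)$.
\end{proof}

\section{Order-Oblivious Instance-Optimality for Simple Graphs}\label{sec:simple}

The proof of Lemma~\ref{lem:rewire} may create loops and parallel edges, and this is the only step of the upper bound that fails on simple graphs. We now replace it for undirected graphs in the order-oblivious model.

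Let $D$ be the total degree of the rigid terminals. We run Algorithm~\ref{alg} with one change: it starts by reading all edges at rigid terminals and placing them in $K$. Afterwards, both endpoints of every unknown edge have constraints that depend only on parity.

\begin{theorem}\label{thm:simple}
On every valid simple undirected graph $G$, in the order-oblivious model, this algorithm has cost
\[
O\bigl(d^2(h+1)^2\cdot\tau(G)+D\bigr).
\]
In particular, it is instance-optimal for minimum-weight $T$-joins. If no set in $\Gamma$ has a long gap, it is also instance-optimal on all instances whose rigid terminals have bounded degree.
\end{theorem}

We need the following inequality, which is a form of~\cite[Lemma~3.1]{BJTWY26}. We include its short proof.

\begin{lemma}\label{lem:oblivious}
Let $uv$ be an edge, let $e_u$ be any edge at $u$, and let $e_v$ be any edge at $v$. In the order-oblivious model, $p(uv)\le2p(e_u)+2p(e_v)$.
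\end{lemma}

\begin{proof}
Consider an outcome in which $A$ reads $uv$ from the list of $u$ but does not read $e_u$ from that list. Exchange the two entries. The run is unchanged until it reads the former position of $uv$, where it now finds $e_u$. The exchange preserves probabilities, so such outcomes have total probability at most $p(e_u)$. Hence $uv$ is read from the list of $u$ with probability at most $2p(e_u)$. The same holds at $v$.
\end{proof}

\begin{lemma}\label{lem:rewire-simple}
In the setting of Theorem~\ref{thm:simple}, every relaxed solution $(F',S')$ with $w(F')<\opt(G)$ has $p(S')\ge1/(10|S'|)$.
\end{lemma}

\begin{proof}
Put $r=|S'|$, which is positive because $F'$ is too light to be a factor. Call the edges that have an end in $S'$ \emph{stub edges}. They do not belong to $F'$. Let $U$ be the set of their endpoints, so $|U|\le2r$ and $U$ contains no rigid terminal. Let $X$ be the set of all edges of $G[U]$.

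For each $u\in U$ choose a stub edge $e_u$ at $u$. Each stub edge is chosen at most twice, so Lemma~\ref{lem:oblivious} gives
\begin{equation}\label{eq:X}
\sum_{e\in X}p(e)\;\le\;2|U|\sum_{u\in U}p(e_u)\;\le\;8r\cdot p(S').
\end{equation}

Let $O\subseteq U$ be the set of vertices with an odd number of stubs in $S'$. Its size is even. Call a subgraph \emph{odd} if it contains an odd number of vertices of $O$. The number of odd components of $G[U]$ is even, and we pair them up.

For each pair $C_1,C_2$, choose stub edges $a_1b_1$ in $C_1$ and $a_2b_2$ in $C_2$. If $a_ib_i$ is a bridge of $C_i$, name its endpoints so that $a_i$ is on the odd side. Replace the two edges by $a_1a_2$ and $b_1b_2$. The graph stays simple, because there was no edge between $C_1$ and $C_2$, and all degrees are preserved. If both edges were bridges, we have joined the two odd sides and joined the two even sides. Otherwise $C_1\cup C_2$ has become connected. In either case no odd component remains in $C_1\cup C_2$.

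Let $G'$ be the resulting graph, with every edge inside $U$ given weight $\varepsilon$. It still contains all edges of $F'$. Since $G'[U]$ has no odd component, it contains an edge set $Q$ whose odd-degree vertices are exactly $O$.

Consider $F'\sd Q$. Outside $U$ it has the same degrees as $F'$. At each $u\in U$, its degree has the parity of $\partial_{F'}(u)+\partial_{S'}(u)$, and only parity matters there. So it is a factor of $G'$. For small $\varepsilon$ it weighs less than $\opt(G)$. By Lemma~\ref{lem:indist}, the left side of \eqref{eq:X} is at least $4/5$, which proves the claim.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:simple}]
A set of $r$ bad stubs with $1\le r\le4$ has total probability below $r/160\le1/(10r)$. So Lemma~\ref{lem:rewire-simple} implies \eqref{eq:W}. Lemma~\ref{lem:factor-edge} holds on simple graphs, since its proof only changes a weight. Therefore Lemma~\ref{lem:count} holds as well.

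Put $L=56d(h+1)$ as before. A round with $|S|\ge L$ has $p(S)\ge|S|/1280$. A round with $0<|S|<L$ has $p(S)\ge1/(10|S|)$, by Lemmas~\ref{lem:basic} and~\ref{lem:rewire-simple}. In both cases $p(S)\ge|S|/(10L^2)$. By \eqref{eq:budget}, for every order of the lists,
\[
|K|\;\le\;D+20L^2\cdot\cost_A(G).
\]
Lemma~\ref{lem:basic} now gives the stated bound.

For $T$-joins we may take $d=2$, and $h=D=0$. If the rigid terminals have bounded degree, then $D=O(k)=O(\tau(G))$.
\end{proof}

\begin{thebibliography}{99}\small

\bibitem{ABC17} P.~Afshani, J.~Barbay, and T.~M. Chan. Instance-optimal geometric algorithms. \emph{J. ACM}, 64(1), 2017.

\bibitem{BJTWY26} C.~Bertram, M.~V. Jensen, M.~Thorup, H.~Wang, and S.~Yan. Instance-optimality of bidirectional Dijkstra on simple graphs. arXiv:2608.24380, 2026.

\bibitem{BHKR05} R.~Bruce, M.~Hoffmann, D.~Krizanc, and R.~Raman. Efficient update strategies for geometric computing with uncertainty. \emph{Theory Comput. Syst.}, 38(4), 2005.

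\bibitem{Cor88} G.~Cornu\'ejols. General factors of graphs. \emph{J. Combin. Theory Ser. B}, 45(2), 1988.

\bibitem{DKLP02} E.~Dennis, A.~Kitaev, A.~Landahl, and J.~Preskill. Topological quantum memory. \emph{J. Math. Phys.}, 43(9), 2002.

\bibitem{DP17} S.~Dudycz and K.~Paluch. Optimal general matchings. arXiv:1706.07418.

\bibitem{ECSZH17} J.~Eckerle, J.~Chen, N.~R. Sturtevant, S.~Zilles, and R.~C. Holte. Sufficient conditions for node expansion in bidirectional heuristic search. In \emph{ICAPS}, 2017.

\bibitem{EJ73} J.~Edmonds and E.~L. Johnson. Matching, Euler tours and the Chinese postman. \emph{Math. Program.}, 5, 1973.

\bibitem{FLN03} R.~Fagin, A.~Lotem, and M.~Naor. Optimal aggregation algorithms for middleware. \emph{J. Comput. Syst. Sci.}, 66(4), 2003.

\bibitem{HHRTT25} B.~Haeupler, R.~Hlad\'ik, V.~Rozho\v{n}, R.~E. Tarjan, and J.~T\v{e}tek. Bidirectional Dijkstra's algorithm is instance-optimal. In \emph{SOSA}, 2025.

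\bibitem{Kob23} Y.~Kobayashi. Optimal general factor problem and jump system intersection. In \emph{IPCO}, 2023.

\bibitem{Lov72} L.~Lov\'asz. The factorization of graphs.~II. \emph{Acta Math. Acad. Sci. Hungar.}, 23, 1972.

\bibitem{Poz26} M.~Po\v{z}ar. On the instance optimality of bidirectional Dijkstra's algorithm. arXiv:2608.26952, 2026.

\bibitem{SZ23} S.~Shao and S.~\v{Z}ivn\'y. A strongly polynomial-time algorithm for weighted general factors with three feasible degrees. In \emph{ISAAC}, 2023.

\end{thebibliography}

\end{document}
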